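\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{Span}

\begin{document}
\title{Noncommutative reality-based algebras of rank $6$\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herman, Muzychuk and Xu that classifies the noncommutative standard reality-based algebras of rank $6$ by their character tables. We show that the matrices of the representation of degree $2$ are the orthogonal projections of the basis elements away from the two linear characters. The conditions on the table say that two vectors are perpendicular and that a third is not in their span. Existence amounts to completing an orthogonal basis, and uniqueness to the fact that an isometry of a plane is a rotation or a reflection.
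\end{abstract}

\smallskip
{\small\noindent{\it Key words:} Reality-based algebras, table algebras, character tables, orthogonal projection.}

\section{Introduction}

Let $A$ be a finite-dimensional complex algebra with a conjugate-linear anti-automorphism $*$ whose square is the identity. Let $\B=\{b_0,\dots,b_{r-1}\}$ be a basis of $A$, and write $b_ib_j=\sum_k\lambda_{ijk}b_k$. The pair $(A,\B)$ is a {\it reality-based algebra} (RBA) of {\it rank} $r$ if
\begin{enumerate}
\item $b_0=1$, and every $\lambda_{ijk}$ is real;
\item $*$ permutes $\B$, say $b_i^*=b_{i^*}$; and
\item $\lambda_{ij0}=0$ for $j\ne i^*$, while $\lambda_{ii^*0}=\lambda_{i^*i0}>0$.
\end{enumerate}
This notion, due to Blau \cite{B09}, covers group algebras, table algebras and adjacency algebras of association schemes.

A {\it positive degree map} is an algebra homomorphism $\delta:A\to\mathbb{C}$ with $\delta(b_i)=\delta(b_i^*)>0$ for all $i$. We write $\delta_i=\delta(b_i)$, and call $\B$ a {\it standard RBA$^\delta$-basis} if $\lambda_{ii^*0}=\delta_i$ for all $i$. This can always be arranged by rescaling the $b_i$. An {\it exact isomorphism} is an algebra isomorphism that carries one standard basis onto the other.

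Herman, Muzychuk and Xu \cite[Lemma 1, Theorem 3 and Corollary 4]{HMX18} classified the noncommutative RBAs of rank $6$ with positive degree map, having earlier treated rank $5$ in \cite{HMX17}. They first identify the real span of $\B$ with $\R\oplus\R\oplus M_2(\R)$, and determine the involution by a case analysis. They then translate the axioms into orthogonality relations for the rows of a $6\times6$ transition matrix, prove by Lagrange multipliers that a prospective multiplicity is positive, and find the unknown rows by solving linear systems in succession. Herman \cite[\S2]{H19} later derived the first step from Frobenius--Schur indicators and an averaging argument of Hanaki. We know of no other proof of the remaining steps.

This article proves the whole classification by working in the opposite direction. Rather than fixing the algebra and solving for the basis, we fix the basis, regard it as an orthogonal basis of a Euclidean space, and recover the multiplication. The two linear characters become two vectors, and their orthogonal complement has essentially one suitable identification with $M_2(\R)$. No transition matrix, inequality or system of equations is needed, and the formulas for the multiplicities come out at the end as a consequence. Beyond linear algebra we use only the theorems of Wedderburn and Frobenius: a finite-dimensional semisimple real algebra is a direct sum of full matrix algebras over $\R$, $\mathbb{C}$ or the quaternions $\mathbb{H}$.

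Several ingredients are not new. The inner product and its basic properties are standard \cite{B09,Hig87}, and our vectors $d$ and $f$ are multiples of the central idempotents given by Higman's formula \cite[\S5]{Hig87}. The idea of excluding $\mathbb{H}$ by counting symmetric elements is taken from \cite{HMX17,HMX18}. The matrices $E_0,\dots,E_3$ below correspond to the sums and differences of rows used in \cite{HMX18}, and their behaviour under orthogonal conjugation is classical.

In Section 2 we express the RBA axioms through the inner product. Section 3 contains the proof of the classification. Section 4, on which the proof does not depend, gives examples.

\section{The inner product of an RBA}

An RBA is the complexification of the real span of its basis, so we work over $\R$. Let $R$ be a real algebra with involution $*$, let $\B$ be a basis that contains $b_0=1$ and is permuted by $*$, and let $\delta:R\to\R$ be a homomorphism with $\delta_i=\delta_{i^*}>0$. Give $R$ the inner product for which
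$$
\ip{b_i}{b_i}=\delta_i \quad\mbox{and}\quad \ip{b_i}{b_j}=0 \mbox{ for } i\ne j.
$$
Then $t(x):=\ip{x}{b_0}$ is the coefficient of $b_0$ in $x$, so $t(b_ib_j^*)=\lambda_{ij^*0}$. Therefore {\it $\B$ is a standard RBA$^\delta$-basis if and only if}
\begin{equation}\label{axiom}
\ip{x}{y}=t(xy^*)\quad\mbox{for all } x,y\in R.
\end{equation}

Suppose that this holds. Since $\lambda_{ij0}=\lambda_{ji0}$, we have $t(xy)=t(yx)$, and hence
\begin{equation}\label{adjoint}
\ip{ax}{y}=t(xy^*a)=\ip{x}{a^*y}\quad\mbox{for all } a,x,y\in R.
\end{equation}
So the orthogonal complement of a left ideal is a left ideal, and $R$ is semisimple. If $S$ is a simple component, then so is $S^*$, and $SS^*\ne0$ by \eqref{axiom}. Thus $S^*=S$. By \eqref{axiom} again, {\it distinct simple components are orthogonal}.

The {\it order} of the RBA is $n=\sum_i\delta_i$. Its {\it multiplicities} are the coefficients in the expansion $nt=\sum_\psi m_\psi\psi$ over the irreducible characters $\psi$.

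\section{Noncommutative standard bases of rank $6$}

Let $\mathcal{M}=\R\oplus\R\oplus M_2(\R)$, with the involution $(\alpha,\beta,X)^*=(\alpha,\beta,X^\top)$. Its irreducible characters $\delta$, $\phi$ and $\chi$ send $(\alpha,\beta,X)$ to $\alpha$, $\beta$ and $\tr X$, respectively. We first check that this is the only algebra to be considered.

\begin{lemma}\label{algebra}
Let $\B$ be the standard basis of a noncommutative RBA of rank $6$ with positive degree map. Then $\R\B\cong\mathcal{M}$ as algebras with involution, with the degree map corresponding to $\delta$. Moreover, $\B$ contains exactly one pair $\{b_i,b_i^*\}$ with $b_i\ne b_i^*$.
\end{lemma}

\begin{proof}
The degree map is the projection onto a simple component $\R$. A noncommutative component $S$ therefore has dimension at most $5$. So $S$ is $M_2(\R)$ or $\mathbb{H}$, and $\R\B=\R\oplus\R\oplus S$.

The dimension of $\{x\in\R\B : x^*=-x\}$ is the number of nonsymmetric pairs in $\B$, which is at most $2$. Hence $S$ contains a nonscalar element $s=s^*$. Left multiplication by $s$ on $S$ is self-adjoint by \eqref{adjoint}, so it has a real eigenvalue $\mu$. Then $s-\mu1_S$ is a nonzero zero divisor, and $S\cong M_2(\R)$.

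Now represent $S$ on a minimal left ideal, using an orthonormal basis. This gives an isomorphism $S\to M_2(\R)$ which, by \eqref{adjoint}, turns $*$ into transposition. The involution is trivial on the two components $\R$, so $\R\B\cong\mathcal{M}$. The skew elements of $\mathcal{M}$ form a line, so there is just one nonsymmetric pair.
\end{proof}

Next we show that the inner product, the identity and the transposition of $M_2(\R)$ determine its multiplication, up to the order of the factors.

\begin{lemma}\label{frame}
Let $W$ be a Euclidean space of dimension $4$, let $*$ be the reflection of $W$ in a hyperplane, and let $e=e^*\ne0$. Then there is a linear bijection $\theta:W\to M_2(\R)$ such that, for all $x,y\in W$,
\begin{equation}\label{theta}
\theta(e)=I,\qquad \theta(x^*)=\theta(x)^\top,\qquad
\ip{x}{y}=\tfrac12\|e\|^2\tr\big(\theta(x)\theta(y)^\top\big).
\end{equation}
Any two such maps differ by $X\mapsto UXU^\top$ or by $X\mapsto UX^\top U^\top$, where $U$ is an orthogonal matrix.
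\end{lemma}

\begin{proof}
The matrices
$$
E_0=I,\quad
E_1=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
E_2=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
E_3=\begin{bmatrix}0&1\\-1&0\end{bmatrix}
$$
are orthonormal for the form $\frac12\tr(XY^\top)$. Transposition fixes the first three and negates the last. Extend $w_0=e$ to an orthogonal basis $w_0,w_1,w_2,w_3$ of $W$, with all four vectors of the same length and the first three in the hyperplane. Then $\theta(w_k)=E_k$ defines a map satisfying \eqref{theta}.

Two such maps differ by an isometry $g$ of $M_2(\R)$ that fixes $I$ and commutes with transposition. So $g$ preserves the line $\R E_3$ and the plane $P=\spa\{E_1,E_2\}$. Conjugation by a rotation through $\gamma$ rotates $P$ through $2\gamma$, and conjugation by $E_1$ reflects $P$. Thus every linear isometry of $P$ is induced by an orthogonal conjugation, and after composing with one we may assume that $g$ fixes $P$ pointwise. As $g(E_3)=\pm E_3$, the map $g$ is then the identity or transposition.
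\end{proof}

By Lemma \ref{algebra}, every basis that we wish to classify can be numbered so that it has the form
\begin{equation}\label{shape}
b_i=(\delta_i,\phi_i,B_i)\in\mathcal{M},\qquad
b_0=1,\quad b_i^*=b_i\ \ (i=1,2,3),\quad b_4^*=b_5.
\end{equation}
We can now prove the main theorem.

\begin{thm}[Herman, Muzychuk and Xu]\label{main}
Let $\delta_0,\dots,\delta_5$ be positive numbers and $\phi_0,\dots,\phi_5$ real numbers, with $\delta_0=\phi_0=1$, $\delta_5=\delta_4$ and $\phi_5=\phi_4$. There are real matrices $B_0,\dots,B_5$ for which \eqref{shape} is a standard RBA$^\delta$-basis of $\mathcal{M}$ if and only if
\begin{equation}\label{cond}
1+\phi_1+\phi_2+\phi_3+2\phi_4=0
\quad\mbox{and}\quad
\frac{\phi_i}{\delta_i}\ne\frac{\phi_4}{\delta_4}\ \mbox{ for some } i\in\{1,2,3\}.
\end{equation}
These matrices are unique up to simultaneous conjugation by an orthogonal matrix and the interchange of $B_4$ with $B_5$.
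\end{thm}

\begin{proof}
Let $V$ be a Euclidean space with an orthogonal basis $v_0,\dots,v_5$, where $\|v_i\|^2=\delta_i$, and let $*$ be the reflection of $V$ that interchanges $v_4$ and $v_5$. The nonzero vectors
$$
d=\sum_{i=0}^5 v_i \qquad\mbox{and}\qquad f=\sum_{i=0}^5\frac{\phi_i}{\delta_i}\,v_i
$$
satisfy $\ip{v_i}{d}=\delta_i$ and $\ip{v_i}{f}=\phi_i$. Let $\pi$ be the orthogonal projection onto $W=\{d,f\}^\perp$, and put $e=\pi(v_0)$. All of these objects depend only on the given numbers. We claim that \eqref{cond} is equivalent to
\begin{equation}\label{geom}
d\perp f \quad\mbox{and}\quad e\ne0.
\end{equation}
Indeed, $\ip{d}{f}=\sum_i\phi_i$. When this is zero, $d$ and $f$ are independent, so $e=0$ precisely when $v_0,d,f$ are dependent. This means that $f\in\spa\{v_0,d\}$, that is, that the ratios $\phi_i/\delta_i$ with $i\ge1$ are all equal.

\smallskip
{\it Existence.} Assume \eqref{geom}, so that $V=\R d\oplus\R f\oplus W$ is an orthogonal sum. Since $*$ fixes $d$, $f$ and $v_0$, it restricts to a reflection of $W$ that fixes $e$. Take $\theta$ from Lemma \ref{frame}, and identify $V$ with $\mathcal{M}$ by the linear bijection
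$$
x\longmapsto\big(\ip{x}{d},\ \ip{x}{f},\ \theta(\pi(x))\big).
$$
This map respects $*$ and sends $v_0$ to $1$. So the $v_i$ become a basis of the form \eqref{shape}, with
\begin{equation}\label{proj}
B_i=\theta(\pi(v_i)).
\end{equation}
Adding the contributions of the three orthogonal summands, we get
\begin{equation}\label{form}
\ip{x}{y}=\frac{\delta(xy^*)}{\|d\|^2}+\frac{\phi(xy^*)}{\|f\|^2}+\frac{\|e\|^2}{2}\,\chi(xy^*).
\end{equation}
The right side depends only on $xy^*$, so $\ip{x}{y}=\ip{xy^*}{1}$. This is \eqref{axiom}, and we have a standard RBA$^\delta$-basis.

\smallskip
{\it Necessity and uniqueness.} Let \eqref{shape} be any standard RBA$^\delta$-basis with the given $\delta_i$ and $\phi_i$. Identify $V$ with $\mathcal{M}$ by $v_i\mapsto b_i$. This respects $*$ and gives $\mathcal{M}$ the inner product of Section 2, for which its three simple components are orthogonal. Since $\ip{x}{d}=\delta(x)$, the vector $d$ is orthogonal to the second and third components, so it spans the first. Likewise $f$ spans the second. Hence $W$ is the component $M_2(\R)$, and $\pi(v_i)=(0,0,B_i)$. In particular $d\perp f$ and $e=(0,0,I)\ne0$, which is \eqref{geom}.

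The functional $t$ vanishes on commutators, so on $M_2(\R)$ it is $c\tr$ for a constant $c$, and $2c=t(e)=\|e\|^2$. By \eqref{axiom}, the map $\theta(0,0,X)=X$ therefore satisfies \eqref{theta}. So our basis is one of those constructed in \eqref{proj}. By Lemma \ref{frame}, the $B_i$ are unique up to orthogonal conjugation and simultaneous transposition. Transposing them all merely interchanges $B_4$ and $B_5$.
\end{proof}

\noindent{\bf Remark.} The uniqueness statement in \cite[Theorem 3]{HMX18} also allows a permutation of $B_1,B_2,B_3$. The proof shows that none is needed.

\begin{corollary}\label{table}
The character tables of the noncommutative rank $6$ RBAs with positive degree map, with the standard basis numbered so that $b_4^*=b_5$, are exactly the arrays
$$
\begin{array}{c|cccccc|c}
 & b_0&b_1&b_2&b_3&b_4&b_4^*& \mbox{multiplicity}\\ \hline
\delta&1&\delta_1&\delta_2&\delta_3&\delta_4&\delta_4&1\\
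\phi&1&\phi_1&\phi_2&\phi_3&\phi_4&\phi_4&m_\phi\\
\chi&2&\chi_1&\chi_2&\chi_3&\chi_4&\chi_4&m_\chi
\end{array}
$$
in which the $\delta_i$ are positive, the $\phi_i$ are real numbers satisfying \eqref{cond}, and, with $n=\sum_{i=0}^5\delta_i$,
$$
m_\phi=\frac{n}{\sum_{i=0}^5\phi_i^2/\delta_i},\qquad
m_\chi=\frac{n-1-m_\phi}{2},\qquad
\chi_i=-\frac{\delta_i+m_\phi\phi_i}{m_\chi}\quad(i\ge1).
$$
The number $m_\chi$ is automatically positive. Each such table belongs to just one RBA, up to exact isomorphism.
\end{corollary}

\begin{proof}
Lemma \ref{algebra} and Theorem \ref{main} give the possible first two rows. They also show that any two bases with the same first two rows are carried onto one another by an automorphism $(\alpha,\beta,X)\mapsto(\alpha,\beta,UXU^\top)$ of $\mathcal{M}$. We have $\|d\|^2=n$ and $\|f\|^2=\sum_i\phi_i^2/\delta_i$, and \eqref{form} with $y=1$ reads
$$
nt=\delta+\frac{n}{\|f\|^2}\,\phi+\frac{n\|e\|^2}{2}\,\chi.
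$$
This gives $m_\delta=1$, the value of $m_\phi$, and $m_\chi>0$. Evaluating it at $b_0$ gives the formula for $m_\chi$, and evaluating it at $b_i$ gives the formula for $\chi_i$.
\end{proof}

\section{Examples}

The proof is constructive. One has $e=v_0-d/\|d\|^2-f/\|f\|^2$, and one may take for $w_1,w_2$ any orthogonal pair in $\{v_0,d,f,v_4-v_5\}^\perp$ and for $w_3$ a multiple of $v_4-v_5$, all scaled to the length of $w_0=e$. Then \eqref{proj} becomes
\begin{equation}\label{explicit}
B_i=\frac{1}{\|e\|^2}\sum_{k=0}^3\ip{v_i}{w_k}\,E_k.
\end{equation}
As in \cite{HMX18}, we record parameters as $[(\delta_1,\dots,\delta_4),(\phi_1,\dots,\phi_4)]$.

\begin{example}
Take the parameters $[(2,2,8,4),(-1,-1,-1,1)]$ of order $21$ from \cite[Table 1]{HMX18}. In coordinates with respect to $v_0,\dots,v_5$,
$$
f=\tfrac18(8,-4,-4,-1,2,2),\qquad e=\tfrac17(4,1,1,0,-1,-1).
$$
So $\|f\|^2=21/8$ and $\|e\|^2=4/7$, which gives $m_\phi=8$ and $m_\chi=6$. With
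$$
w_1=\frac{(0,2,2,-2,1,1)}{7\sqrt2},\qquad
w_2=\frac{v_1-v_2}{\sqrt7},\qquad
w_3=\frac{v_4-v_5}{\sqrt{14}},
$$
formula \eqref{explicit} yields $B_3=-2\sqrt2\,E_1$ and
$$
B_1,B_2=\tfrac12\big(I+\sqrt2\,E_1\pm\sqrt7\,E_2\big),\qquad
B_4,B_5=\tfrac12\big(-2I+\sqrt2\,E_1\pm\sqrt{14}\,E_3\big).
$$
These give $b_i^2=2b_0+b_i$ for $i=1,2$, together with $b_2b_1=b_4$, $b_1b_2=b_5$ and $b_1b_2b_1=b_2b_1b_2=b_3$. We have recovered the adjacency algebra of the scheme on the flags of the Fano plane.
\end{example}

\begin{example}
In Corollary \ref{table}, as in \cite{HMX18}, the table records which two columns belong to the nonsymmetric pair. This information is needed. The parameters
$$
[(1,2,2,2),(-1,2,2,-2)] \quad\mbox{and}\quad [(1,2,2,2),(-1,-2,-2,2)]
$$
both satisfy \eqref{cond}, and their tables differ only in the order of the columns. But an exact isomorphism preserves the numbers $\lambda_{ij0}$, so it preserves $*$, $\delta$ and therefore $\phi$. Since the values of $\phi_4$ differ, the two RBAs are not exactly isomorphic.
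\end{example}

\begin{example}
The proof of Theorem \ref{main} applies equally to $\R^{r-4}\oplus M_2(\R)$ for any $r\ge5$. By \cite[\S2]{H19}, this covers all noncommutative RBAs with positive degree map and exactly one nonsymmetric pair. One replaces $d$ and $f$ by the $r-4$ vectors that represent the proposed linear characters, each of which is real, equal to $1$ at $b_0$, and constant on the nonsymmetric pair. Condition \eqref{geom} then says that these vectors are pairwise orthogonal and that $v_0$ is not in their span. For $r=5$ there is only the vector $d$, and the condition always holds. We recover the result of \cite{HMX17} that in rank $5$ the degrees may be prescribed freely and determine the RBA.
\end{example}

\begin{thebibliography}{9}

\bibitem{B09} H.~Blau, Table algebras, {\it European J. Combin.}, {\bf 30} (2009), 1426--1455.

\bibitem{H19} A.~Herman, Schur indices for noncommutative reality-based algebras with two nonreal basis elements, arXiv:1905.00445 (2019).

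\bibitem{HMX17} A.~Herman, M.~Muzychuk, and B.~Xu, The recognition problem for table algebras and reality-based algebras, {\it J. Algebra}, {\bf 479} (2017), 173--191.

\bibitem{HMX18} A.~Herman, M.~Muzychuk, and B.~Xu, Noncommutative reality-based algebras of rank $6$, {\it Comm. Algebra}, {\bf 46} (2018); arXiv:1608.08463. (Statements are numbered as in the arXiv version.)

\bibitem{Hig87} D.~G.~Higman, Coherent algebras, {\it Linear Algebra Appl.}, {\bf 93} (1987), 209--239.

\end{thebibliography}
\end{document}
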